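\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Greedy Threshold Theorem for Battery Limited
Energy Harvesting Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a transmitter that harvests independent and identically distributed
(i.i.d.) amounts of energy into a finite battery. Wang, Zibaeenejad, Jing, and
Chen proved that emptying the battery in every slot is an optimal online policy
precisely when the battery capacity does not exceed an explicit threshold. A
short proof of this theorem is given under its original hypotheses, with no use
of dynamic programming. Sufficiency is obtained by summing a tangent-line
inequality, and necessity by differentiating the throughput of one family of
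policies at a single point.
\end{abstract}

\section{Introduction}

Optimal online power control with a finite battery is understood exactly in only
a few cases \cite{SO16,YC20,YC25}. One of them is the case of a small battery.
Wang, Zibaeenejad, Jing, and Chen \cite[Theorem~1]{WZJC19} (see \cite{WZJC21}
for the journal version) determined, for an arbitrary arrival distribution and a
smooth concave reward, all the capacities at which the greedy policy is optimal.
A condition for greedy optimality in a discretized model had been found earlier
by linear programming \cite{WGHZN15}, and tight bounds on the threshold of
\cite{WZJC19} are studied in \cite{GDYC22}.

The sufficiency proof in \cite{WZJC19} starts from a verification theorem for
the average-reward Bellman equation. It computes both one-sided derivatives of
the Bellman objective at every battery level and every action, and then appeals
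to a monotonicity lemma for semi-differentiable functions. The necessity proof
treats odd and even slots differently and estimates the resulting loss and gain
separately.

The proof given here needs none of these steps. We compare the energy spent in a
slot with what the greedy policy would spend on the same arrivals, and linearize
the reward at the latter amount. Below the threshold, the linear terms are
bounded by a telescoping sum. Above it, the same terms are the derivative of the
throughput along an explicit perturbation, and this derivative is positive.
Apart from the tangent-line inequality, the only tool is the bounded convergence
theorem.

The theorem, and the idea of beating the greedy policy by holding back a little
energy after a large arrival, are due to \cite{WZJC19}. Combining a tangent-line
inequality with a telescoping sum is the classical way to show that Euler
conditions are sufficient in concave problems \cite[Section~4.5]{SLP89}, and the
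threshold condition is an analogue, with overflow, of the Euler inequality for a
consumer who cannot borrow \cite{Deaton91}. Our contribution is to reduce both
directions of the theorem to one such linearization. All comparisons refer to
the proof in \cite{WZJC19}, the simplest one known to us; we have not been able
to examine the proofs in the journal version \cite{WZJC21} or in the monograph
\cite{YC25}.

Section~\ref{sec:main} gives the model and the theorem, Section~\ref{sec:proof}
the proof, and Section~\ref{sec:conclusion} a brief summary. We write
$\mathbf{1}\{\cdot\}$ for an indicator and $a^+$ for $\max\{a,0\}$. Logarithms
are natural.

\section{Main Results}\label{sec:main}

The model is that of \cite{WZJC19}. The energy arrivals $X_1,X_2,\ldots$ are
independent, each distributed as a nonnegative random variable $X$, and the
battery has capacity $c\geq0$. In slot $t$ the battery holds
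\begin{align*}
B_t=\min\{B_{t-1}-G_{t-1}+X_t,c\},\qquad B_0=G_0=0,
\end{align*}
and the transmitter spends $G_t$. An admissible online policy chooses
$G_t\in[0,B_t]$ as a measurable function of $(X_1,\ldots,X_t)$. Its throughput
is
\begin{align*}
\liminf_{n\uparrow\infty}\frac{1}{n}\sum_{t=1}^n\mathbb{E}[r(G_t)],
\end{align*}
where the reward $r:[0,\infty)\to[0,\infty)$ is nondecreasing, concave, and
continuously differentiable. Thus $r'$ is nonincreasing and
$0\leq r'\leq r'(0)<\infty$. Let $\gamma^*(c)$ be the supremum of the throughput
over all admissible online policies. The greedy policy $G_t=B_t$ spends
$\min\{X_t,c\}$ in slot $t$, so its throughput is
\begin{align*}
\underline{\gamma}(c)\triangleq\mathbb{E}[r(\min\{X,c\})]\leq\gamma^*(c).
\end{align*}

Let $\underline{x}$ and $\overline{x}$ be the essential infimum and supremum of
$X$, and put $r'(\infty)\triangleq\lim_{x\uparrow\infty}r'(x)$. As in
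\cite{WZJC19}, we assume $r'(\underline{x})>r'(\overline{x})$. Since $r'$ is
continuous and nonincreasing, these two numbers are the essential supremum and
infimum of $r'(X)$. The assumption therefore says that
\begin{align}
r'(X)\mbox{ is not almost surely constant.}\label{eq:nonconstant}
\end{align}
Finally, define
\begin{align*}
m(c)\triangleq\mathbb{E}[r'(X)\mathbf{1}\{X<c\}],
\end{align*}
which is written as $\mathbb{P}(X<c)\,\mathbb{E}[r'(X)|X<c]$ in \cite{WZJC19}.

\begin{theorem}[Greedy Threshold \cite{WZJC19}]\label{thm:main}
Let
\begin{align*}
c^*\triangleq\max\{c\geq0:r'(c)\geq m(c)\}.
\end{align*}
Then $\gamma^*(c)=\underline{\gamma}(c)$ if and only if $c\leq c^*$. For
$r(x)=\frac12\log(1+x)$, the threshold is
\begin{align}
c^*=\max\left\{c\geq0:\frac{1}{1+c}\geq
\mathbb{E}\left[\frac{\mathbf{1}\{X<c\}}{1+X}\right]\right\}.\label{eq:awgn}
\end{align}
\end{theorem}

\begin{remark}\label{rem:threshold}
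The maximum exists and is positive. Indeed, $r'(c)-m(c)$ is nonincreasing and
left-continuous in $c$. By (\ref{eq:nonconstant}), its limit as
$c\downarrow\underline{x}$ is $r'(\underline{x})\mathbb{P}(X>\underline{x})>0$,
and its limit as $c\uparrow\infty$ is $r'(\infty)-\mathbb{E}[r'(X)]<0$. Hence
$\underline{x}<c^*<\infty$, and
\begin{align}
c\leq c^*\quad\Longleftrightarrow\quad r'(c)\geq m(c).\label{eq:threshold}
\end{align}
\end{remark}

\begin{IEEEproof}
The two directions are proved in Sections~\ref{sec:if} and \ref{sec:onlyif}.
Substituting $r'(x)=\frac{1}{2(1+x)}$ gives (\ref{eq:awgn}).
\end{IEEEproof}

\section{Proofs}\label{sec:proof}

Fix $c$, abbreviate $m(c)$ to $m$, and set
\begin{align*}
Y_t\triangleq\min\{X_t,c\},\qquad I_t\triangleq\mathbf{1}\{X_t<c\},
\end{align*}
so that $\mathbb{E}[r(Y_t)]=\underline{\gamma}(c)$ and
$\mathbb{E}[r'(Y_t)I_t]=m$. We describe a policy by the energy
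$S_t\triangleq B_t-G_t\in[0,c]$ that it leaves in the battery. Then $S_0=0$ and
\begin{align}
G_t=\min\{X_t+S_{t-1},c\}-S_t.\label{eq:spend}
\end{align}

\subsection{Proof of the ``If'' Part of Theorem \ref{thm:main}}\label{sec:if}

Take any admissible online policy. The minimum in (\ref{eq:spend}) is at most
$Y_t+S_{t-1}$, and it equals $Y_t$ when $X_t\geq c$. Hence
$G_t-Y_t\leq I_tS_{t-1}-S_t$. Since $r$ lies below its tangent at $Y_t$ and
$r'\geq0$,
\begin{align*}
r(G_t)\leq r(Y_t)+r'(Y_t)(I_tS_{t-1}-S_t).
\end{align*}
The policy is online, so $S_{t-1}$ is independent of $X_t$. Taking expectations
gives
\begin{align}
\mathbb{E}[r(G_t)]-\underline{\gamma}(c)
\leq m\,\mathbb{E}[S_{t-1}]-\mathbb{E}[r'(Y_t)S_t].\label{eq:key}
\end{align}
If $c\leq c^*$, then $r'(Y_t)\geq r'(c)\geq m$ by (\ref{eq:threshold}), and so
\begin{align}
\sum_{t=1}^n\mathbb{E}[r(G_t)]-n\underline{\gamma}(c)
\leq m\sum_{t=1}^n\mathbb{E}[S_{t-1}-S_t]
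=-m\,\mathbb{E}[S_n]\leq0.\label{eq:telescope}
\end{align}
Thus $\gamma^*(c)=\underline{\gamma}(c)$.

\subsection{Proof of the ``Only If'' Part of Theorem \ref{thm:main}}
\label{sec:onlyif}

Let $c>c^*$, so that $r'(c)<m$ by (\ref{eq:threshold}). The event
$A_t\triangleq\{r'(Y_t)<m\}$ has positive probability. Indeed, it contains
$\{X_t\geq c\}$; and if that event is null, then $m$ is the mean of
$r'(Y_t)=r'(X_t)$, which is nonconstant by (\ref{eq:nonconstant}). Note also
that $Y_t>0$ on $A_t$, because $r'(0)\geq m$.

Put $Z_t\triangleq Y_t\mathbf{1}\{A_t\}$, and for $\epsilon\in[0,1]$ consider
the policy that leaves $S_t=\epsilon Z_t$ in the battery. It is admissible since
$0\leq S_t\leq Y_t\leq B_t$. By (\ref{eq:spend}), the variables
$G_2,G_3,\ldots$ are identically distributed, so the throughput is
$\mathbb{E}[r(G_2)]$, where
\begin{align*}
G_2=\min\{X_2+\epsilon Z_1,c\}-\epsilon Z_2.
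\end{align*}
At $\epsilon=0$, this expression equals $Y_2$ and has right derivative
$I_2Z_1-Z_2$. Moreover, $|r(G_2)-r(Y_2)|\leq r'(0)c\epsilon$. The chain rule,
bounded convergence, and the independence of $Z_1$ and $X_2$ now give
\begin{align}
\lim_{\epsilon\downarrow0}
\frac{\mathbb{E}[r(G_2)]-\underline{\gamma}(c)}{\epsilon}
&=\mathbb{E}[r'(Y_2)(I_2Z_1-Z_2)]\nonumber\\
&=m\,\mathbb{E}[Z_1]-\mathbb{E}[r'(Y_2)Z_2]\nonumber\\
&=\mathbb{E}[Y_1(m-r'(Y_1))^+]>0,\label{eq:derivative}
\end{align}
where the last integrand is nonnegative, and positive on $A_1$. Thus
$\gamma^*(c)>\underline{\gamma}(c)$, and the proof of Theorem~\ref{thm:main} is
complete.

\begin{remark}
The two parts meet at the same threshold because (\ref{eq:derivative}) shows
that (\ref{eq:key}) is tight to first order in $\epsilon$. A marginal unit of
energy left in the battery costs $r'(Y_t)$ now and returns $m$ on average in the
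next slot. Pricing leftover energy linearly at the rate $m$ takes the place of
the nonlinear relative value function used in \cite{WZJC19}. Atoms of $X$ need
no separate treatment: the only derivative taken is a right derivative at
$\epsilon=0$, and it exists for every realization.
\end{remark}

\begin{remark}
Section~\ref{sec:if} uses $c\leq c^*$ only to obtain $r'(Y_t)\geq m$, and
Section~\ref{sec:onlyif} uses $c>c^*$ and (\ref{eq:nonconstant}) only to obtain
$\mathbb{P}(A_t)>0$. Hence, with or without (\ref{eq:nonconstant}), the greedy
policy is optimal if and only if
\begin{align*}
r'(\min\{X,c\})\geq m(c)\quad\mbox{almost surely.}
\end{align*}
In that case (\ref{eq:telescope}) shows that it is also optimal over every
finite horizon.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The threshold theorem of \cite{WZJC19} has been derived, for every arrival
distribution and reward function that it covers, from a single linearization of
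the reward around the greedy policy. Summing this linearization shows that no
online policy does better when $c\leq c^*$. When $c>c^*$, it identifies the
slots in which saving a small fraction of the arrival strictly increases the
throughput.

\end{document}
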